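\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{^{\top}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Critical Limit Theorem for Financial Markets\\ with Interacting Inert Investors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many semi-Markov investors whose sojourn times have tail index
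$\alpha\in(1,2)$ and whose decisions react to a signal that they generate
themselves, such as recent returns or trading volume. The number of investors and
the time horizon tend to infinity together. If the feedback is stable, the log
price converges to fractional Brownian motion with the Hurst index
$H=(3-\alpha)/2$ known for independent investors. At the threshold of stability
the index changes to $1-H<1/2$. The state of the market then converges to the
solution of a nonlinear fractional Langevin equation, whose drift is the normal
form of the bifurcation. As an application we obtain a martingale price whose
log-volatility is both rough and long range dependent, with both exponents
determined by $\alpha$. The main mathematical contribution is a reduction of
interacting semi-Markov systems with infinite-variance sojourn times to a scalar
fractional equation, with explicit coefficients.
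\end{abstract}

\section{Introduction and Motivation}

We prove scaling limits for semi-Markov processes with heavy-tailed sojourn times
that interact through their empirical distribution. The question behind them is
what becomes of the long memory caused by investor inertia once investors respond
to the market. We find that it survives stable feedback, and that critical
feedback turns it into roughness.

\subsection{Inertia and Feedback}

Bayraktar, Horst and Sircar \cite{BHS} described each small investor by a
semi-Markov process whose inactive periods have tail index $\alpha\in(1,2)$.
Building on the theorem of Taqqu, Willinger and Sherman \cite{TWS} for on/off
sources, they showed that the aggregate order flow is approximated by fractional
Brownian motion with Hurst index $H=(3-\alpha)/2$. Their investors are
independent, and their number tends to infinity before the time horizon does.
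Simultaneous limits for independent sources were obtained in \cite{MRRS,GK}.

Several questions are left open in \cite{BHS}. They include the effect of
feedback from prices to decisions, the interaction of inert with active traders,
and whether inertia can account for long memory in volatility. In the sequel
\cite{BHS2} the price enters the order rates, but the semi-Markov processes remain
exogenous. Here these processes themselves respond to the market.

\subsection{Critical Fluctuations}

For Markovian mean-field systems, Dawson \cite{Dawson} and Comets and Eisele
\cite{CE} showed that fluctuations at a phase transition are described by a
diffusion with polynomial drift. For interacting processes with age dependence,
central limit theorems are known on fixed time intervals; see Chevallier
\cite{Chev} and Pang and Pardoux \cite{PP}. Dai Pra, Formentin and Pelino
\cite{DFP} proved propagation of chaos for a semi-Markov Curie--Weiss model with
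thin tails and studied its linearization. These results do not reach the
critical time scale of a system with heavy tails.

Our critical limit is the overdamped fractional Langevin equation studied by Li,
Liu and Lu \cite{LLL}. It is usually motivated by a particle coupled to a bath of
harmonic oscillators, as in \cite{Kup}. The fact that it converts noise of index
$H$ into paths of index $1-H$ can be found in \cite{LLL}. Related exponents
occur in two linear models: the power law urn of Hammond and Sheffield \cite{HS},
and the branching description of stable local times by Xu \cite{Xu}. We are not
aware of an earlier derivation of the nonlinear equation from interacting agents.

\subsection{Roughness and Long Memory in Volatility}

Empirical work suggests that volatility is rough over short periods \cite{GJR}
and persistent over long ones \cite{Cont,BLP}. The established microstructural
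explanation of roughness uses nearly unstable Hawkes processes
\cite{JR,EFR,HXZ}. Muhle-Karbe et al.\ \cite{MORS} have recently linked rough
volume and volatility to the persistence of signed order flow in that framework.
In the rough Heston limits of \cite{JR,EFR,HXZ} the variance is driven by white
noise, and its stationary autocovariance is integrable. Itkin \cite{Itkin}
proposes generalized Langevin equations as volatility models, and points out that
the Hawkes limits yield the case of white noise. We give a microstructural
derivation of the case in which the noise has the same long memory as the
friction.

\subsection{Mathematical Contributions}

Theorem \ref{thm:stable} shows that the fractional Brownian limit persists under
stable feedback, whenever the horizon $T$ and the number of investors $N$ satisfy
$1\ll T^{\alpha-1}\ll N$. Theorem \ref{thm:critical}, our main result, treats the
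threshold of stability. At a bifurcation of order $k$, fluctuations of size
$N^{-1/(k+1)}$ evolve on the time scale given by
$T^{\alpha-1}=N^{(k-1)/(k+1)}$. They converge to the solution of a fractional
Langevin equation with a drift of degree $k$. Both theorems allow any finite
state space and several types of investors.

The Markovian theory relies on fast relaxation of all modes but one. Here the
age distribution relaxes at the non-integrable rate $t^{1-\alpha}$, and this is
what produces the limit. Moreover, when $k\ge3$, the product of the signal and the
noise in the transition rates is pointwise at least as large as the drift to be
identified. We write the system as a Volterra equation, in the spirit of
\cite{PP}, and factor a fractional derivative out of its kernel. The product is
then controlled by a borderline case of Young's dyadic argument \cite{Young}.

Section \ref{sec:model} contains the model and the results. Section
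\ref{sec:noise} analyzes the noise and proves the stable limit, and Section
\ref{sec:critical} proves the critical limit. The classical results that we use
are stated in the appendix.

\section{The market model and the main results}\label{sec:model}

We fix $\alpha\in(1,2)$ and write
\[
 \gamma=\alpha-1,\qquad H=\frac{3-\alpha}{2},\qquad \theta=1-H=\frac{\gamma}{2}.
\]
There are finitely many types of investors and $N$ investors of each type. Other
rational proportions are obtained by listing a type several times. Each type has
its own finite set of states. We denote the disjoint union of these sets by $E$,
and write $i\sim j$ if $i$ and $j$ belong to the same type. Let $N\rho_t(i)$ be
the number of investors in state $i$ at time $t$. An investor in state $i$ buys at
rate $v_i\in\R$. Following \cite{BHS}, the log price is the accumulated imbalance
\begin{equation}\label{price}
 S_t=N\int_0^t v\tp\rho_s\,ds .
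\end{equation}
Vectors are columns, and $\hat\mu(s)=\int_{[0,\infty)} e^{-st}\mu(dt)$ denotes the
Laplace transform.

\subsection{Individual behavior and the market signal}

On entering state $i$, an investor draws an independent sojourn time with density
$f_i$, survival function $\bar F_i>0$ and mean $m_i$.

\begin{assumption}\label{ass:tails}
The hazard rates $h_i=f_i/\bar F_i$ are bounded and Lipschitz continuous. There
are $c_i\ge0$ and $\varepsilon>0$ such that
$\bar F_i(t)=c_it^{-\alpha}+O(t^{-\alpha-\varepsilon})$ as $t\to\infty$.
\end{assumption}

States with $c_i>0$ are inert. Unlike \cite{BHS}, we allow several such states,
but no slowly varying factor in the tails. We put
$\kappa_i=c_i\Gamma(1-\gamma)/\gamma$.

When a sojourn in $i$ ends at time $t$, the investor begins a sojourn in $j$ with
probability $P_{ij}(y_{t-})$, where $y$ is the perceived signal defined below. The
case $j=i$ is allowed.

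\begin{assumption}\label{ass:P}
The stochastic matrix $P(y)$ is a smooth function of $y\in\R$, and $P_{ij}(y)=0$
unless $i\sim j$. The matrix $P=P(0)$ is irreducible on each type.
\end{assumption}

For $y$ near $0$ there is a unique vector $\lambda(y)$, depending smoothly on $y$,
such that
\[
 P(y)\tp\lambda(y)=\lambda(y),\qquad
 \sum_{j\sim i}m_j\lambda_j(y)=1\quad(i\in E).
\]
If the signal were frozen at $y$, then $\lambda_i(y)$ would be the stationary rate
of entry into $i$, and $\nu_i(y)=m_i\lambda_i(y)$ the stationary probability of
$i$. We write $\lambda=\lambda(0)$ and $\nu=\nu(0)$. The \emph{age} of an investor
is the time spent in the current sojourn. At time $0$ the investors are
independent, and the state $i$ and age $a$ of each have the stationary density
$\lambda_i\bar F_i(a)$ on the states of that investor's type.

Let $w$ be a probability measure on $[0,\infty)$ with compact support, and let
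$g\in\R^E$ satisfy $\sum_{j\sim i}g_j\nu_j=0$ for all $i$. The \emph{market
signal} and its static response are
\begin{equation}\label{signal}
 u_t=\int_{[0,t]}g\tp\rho_{t-s}\,w(ds),\qquad G(y)=g\tp\nu(y).
\end{equation}
The condition on $g$ is a normalization which measures the signal from its
equilibrium value. Indeed, with $\tilde v_i=v_i-\sum_{j\sim i}v_j\nu_j$ we have
$v\tp(\rho_t-\nu)=\tilde v\tp\rho_t$. If $g=\tilde v$ and $w$ is uniform on
$[0,1]$, then $Nu_t$ is the drift-adjusted return over the last unit of time. If
$g$ is the centered version of $(|v_i|)$, then $u$ is abnormal volume.

We observe the market on a time scale $T=T_N\to\infty$, and put
\begin{equation}\label{perceived}
 \delta=(T^{\gamma}/N)^{1/2},\qquad
 y_t=u_t+T^{-\gamma}(b_0\delta+b_1u_t).
\end{equation}
The constants $b_0$ and $b_1$ represent a small bias and a small change in the
strength of the feedback. They parametrize a window around the critical point.

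Let $m(s)$ and $\hat f(s)$ be the diagonal matrices of Laplace transforms of the
$\bar F_i$ and the $f_i$, and let $m=m(0)$. The transfer function of the feedback
loop is
\begin{equation}\label{transfer}
 \hat\chi(s)=\hat w(s)\,g\tp m(s)\big(I-P\tp\hat f(s)\big)^{-1}P'(0)\tp\lambda
 \qquad(\Re s\ge0,\ s\ne0),
\end{equation}
with $\hat\chi(0)=G'(0)$. Lemma \ref{lem:B} shows that this is the Laplace
transform of an integrable function $\chi$. We also set
\begin{equation}\label{constants}
 \kappa=\sum_{i\in E}\kappa_i\,g_i\,\lambda_i'(0),\qquad
 \sigma^2=\sum_{i\in E}\kappa_i\,\lambda_i\,g_i^2 .
\end{equation}
We call the market \emph{stable} if $\hat\chi(s)\neq1$ whenever $\Re s\ge0$. We
call it \emph{critical} if $s=0$ is the only solution of $\hat\chi(s)=1$ in that
half-plane and $\kappa\ne0$. In the first case $G'(0)<1$. In the second,
$G'(0)=1$, $\kappa>0$ (Lemma \ref{lem:factor}) and $\sigma>0$.

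\subsection{Invariance principles for stable and critical markets}

Assumptions \ref{ass:tails} and \ref{ass:P} are in force throughout. We write
$B^{H}$ and $B^{1-H}$ for standard fractional Brownian motions, and $\Rightarrow$
for convergence in law in the Skorohod space.

\begin{theorem}\label{thm:stable}
Let the market be stable and $b_0=b_1=0$. If $T\to\infty$ and $T^\gamma/N\to0$,
then
\[
 \left(\frac{S_{Tt}-NTt\,v\tp\nu}{N^{1/2}T^{H}}\right)_{t\ge0}\Rightarrow cB^H,
 \qquad
 c^2=\frac{2}{\Gamma(1+2H)}\sum_{i\in E}\kappa_i\lambda_i
 \left(\tilde v_i+\frac{v\tp\nu'(0)}{1-G'(0)}\,g_i\right)^2 .
\]
\end{theorem}

The condition $T^\gamma/N\to0$ is needed even for independent on/off sources
\cite{MRRS,GK}. As $G'(0)$ approaches $1$, the constant $c$ typically diverges.
The next theorem describes what happens there.

\begin{theorem}\label{thm:critical}
Let the market be critical, with $G(y)=y+G_ky^k+o(y^k)$ for some $k\ge2$ and
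$G_k\in\R$. Assume that $T\ge N^{\varepsilon_0}$ for some $\varepsilon_0>0$ and
that $T^\gamma\delta^{k-1}\to L\in[0,\infty)$. Let $b(x)=b_0+b_1x+LG_kx^k$, and
let $X$ be the maximal continuous solution of
\begin{equation}\label{FLE}
 X_t=\frac{1}{\kappa\,\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}b(X_s)\,ds
 +\frac{\sigma}{\kappa}\sqrt{\frac{2}{\Gamma(\alpha)}}\;B^{1-H}_t .
\end{equation}
The markets and $X$ can be realized on one probability space so that, for every
$t^*>0$,
\[
 \sup_{t\le t^*}\left(\Big|\frac{u_{Tt}}{\delta}-X_t\Big|
 +\Big|\frac{\rho_{Tt}-\nu}{\delta}-\nu'(0)X_t\Big|\right)\longrightarrow0
\]
in probability on the event that $X$ has not exploded by time $t^*$. If $LG_k=0$,
or if $k$ is odd and $G_k<0$, then $X$ never explodes, and
$u_{T\cdot}/\delta\Rightarrow X$.
\end{theorem}

\begin{remark}\label{rem:main}
(i) The case $L=1$ is $T=N^{\frac{k-1}{(k+1)(\alpha-1)}}$ and
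$\delta=N^{-1/(k+1)}$. If $L=b_0=b_1=0$, the limit is a multiple of $B^{1-H}$.

(ii) The integral in \eqref{FLE} is locally H\"older continuous of order
$2(1-H)$. Hence $X$ has the same local regularity as $B^{1-H}$.

(iii) If $L=b_0=0$ and $b_1<0$, then by \cite[Theorem 2]{LLL} the process $X$
approaches a stationary Gaussian process with autocovariance
\begin{equation}\label{ML}
 \frac{\sigma^2}{\kappa|b_1|}\,E_\gamma\Big(-\frac{|b_1|}{\kappa}t^\gamma\Big)
 \sim\frac{\sigma^2}{b_1^2\,\Gamma(1-\gamma)}\,t^{-\gamma}\qquad(t\to\infty),
\end{equation}
where $E_\gamma$ is the Mittag-Leffler function. So $X$ is rough with index
$\gamma/2$ and has long memory with exponent $\gamma$.
\end{remark}

\begin{example}[Trend following]
Let $E=\{-1,1\}$ and $v_i=g_i=i$. Give both states the same inert sojourn law, and
let $P_{ij}(y)=e^{\beta jy}/(2\cosh\beta y)$ with $\beta\ge0$. Then
$G(y)=\tanh\beta y$ and $\hat\chi(s)=\beta\hat w(s)m_1(s)/m_1$. For every $w$, the
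market is stable if $\beta<1$ and critical if $\beta=1$. In the critical case
$\kappa=\sigma^2=\kappa_1/m_1$ and $b(x)=b_0+b_1x-Lx^3/3$. If $w$ is the point mass
at $0$, this is the Curie--Weiss model with heavy-tailed update times.
\end{example}

\subsection{Active traders and volatility}

An active trader is a type with exponential sojourn times. Theorem
\ref{thm:stable} shows when such traders can remove the long memory of prices. If
the signal is a past return, so that $g=\tilde v$, then $v\tp\nu'(0)=G'(0)$. The
constant $c$ is then its value without feedback divided by $1-G'(0)$, and no
stable reaction of this kind makes it vanish. Suppose instead that the inert
investors ignore the signal, and that $g$ equals $\tilde v$ on their states and
zero elsewhere. The active traders then observe the order flow of the inert
investors, and $\chi=0$. They remove the fractional term if $v\tp\nu'(0)=-1$, that
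is, if they take the opposite side of that flow.

We turn to a market with three states in which the price has no memory.

\begin{example}[Volume feedback]\label{ex:three}
Let $E=\{-1,0,1\}$ and $v_i=i$. Let $\bar F_0(t)=(1+t)^{-\alpha}$, and let the
sojourns in $\pm1$ be exponential with mean $m_1$. Fix $\bar\nu\in(0,1)$ and
$\beta\ge0$. After each sojourn the investor makes a logit choice, as in
\cite{BH}:
\[
 P_{i,\pm1}(y)=\frac{q(y)}2,\qquad P_{i0}(y)=1-q(y),\qquad
 \frac{q(y)}{1-q(y)}=\frac{m_0\bar\nu}{m_1(1-\bar\nu)}\,e^{\beta y}.
\]
Take $g_i=|i|-\bar\nu$. Then $\bar\nu$ is the equilibrium fraction of trading
investors, and
\[
 G(y)=\frac{\bar\nu e^{\beta y}}{1-\bar\nu+\bar\nu e^{\beta y}}-\bar\nu,\qquad
 \hat\chi(s)=G'(0)\hat w(s)\frac{\Xi(0)}{\Xi(s)},\qquad
 \Xi(s)=\frac{q(0)}{m_0(s)}+\frac{1-q(0)}{m_1(s)} .
\]
Let $\Re s\ge0$ and $s\ne0$. Since $\bar F_0$ is a mixture of exponentials,
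$m_0(s)/m_0$ is an average of the distinct points $x/(x+s)$, $x>0$. These lie in
the closed disc with diameter $[0,1]$, so their average lies in its interior.
This means that $\Re(m_0/m_0(s))>1$. As $1/m_1(s)=s+1/m_1$, we obtain
$|\Xi(s)|>\Xi(0)$. For every $w$, the market is therefore stable if
$\beta\bar\nu(1-\bar\nu)<1$, and critical if equality holds, in which case
\[
 \kappa=\bar\nu\,\Gamma(1-\gamma),\qquad \sigma^2=\bar\nu(1-\bar\nu)\kappa .
\]
If $\bar\nu\ne\frac12$ we have $k=2$. If $\bar\nu=\frac12$ we have $k=3$ and
$G_3=-\frac43$.
\end{example}

The pricing rule of \cite{BHS} includes a market-wide trade size. We let it depend
on abnormal volume, measured in units of its typical size $\delta$.

\begin{corollary}\label{cor:vol}
In the critical case of Example \ref{ex:three}, assume the conditions of Theorem
\ref{thm:critical}, and that $X$ does not explode. Let $\Psi:\R\to(0,\infty)$ be
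continuous, and put
$S^N_t=(N/T)^{1/2}\int_0^{Tt}\Psi(u_s/\delta)\,v\tp\rho_s\,ds$. Then
\[
 \big(u_{T\cdot}/\delta,\;S^N\big)\Rightarrow
 \Big(X,\;\sqrt{2\bar\nu m_1}\int_0^\cdot\Psi(X_s)\,dW_s\Big),
\]
where $W$ is a Brownian motion independent of $X$.
\end{corollary}

For $\Psi=\exp$, in the setting of Remark \ref{rem:main} (iii), the log price is a
martingale and the log-volatility is rough and has long memory. The value
$\alpha=1.2$ gives the roughness index $0.1$ and the memory exponent $0.2$. Both
are of the size reported in \cite{GJR} and \cite{Cont}, respectively.

\section{The market noise and the stable limit}\label{sec:noise}

In this section we assume only that $T\to\infty$ and $\delta\to0$. We fix $t^*>0$
and put $T^*=t^*T$. Constants $C$ do not depend on $N$, and $N$ is taken large.
All functions of time are set to zero on $(-\infty,0)$. Integrable functions are
identified with measures, and $I$ also denotes the unit for convolution.

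We work with a \emph{truncated market}. From now on the quantity in
\eqref{perceived} is called $\bar y_t$, and the investors use its projection $y_t$
onto $[-\sqrt\delta,\sqrt\delta]$. The truncated and the original markets can be
coupled so that they agree until $|\bar y|$ first exceeds $\sqrt\delta$. We shall
see that this time is irrelevant.

\subsection{A Volterra representation}

Let $NA_i(t)$ and $ND_i(t)$ be the numbers of sojourns in $i$ that begin,
respectively end, during $(0,t]$. Let $N\Lambda_i(t)$ be the sum of
$h_i(\text{age})$ over the investors in state $i$. In the natural filtration of
states and ages,
\[
 M(t)=A(t)-\int_0^tP(y_s)\tp\Lambda(s)\,ds,\qquad
 M^D(t)=D(t)-\int_0^t\Lambda(s)\,ds
\]
are martingales. Their components have jumps of size $1/N$ and predictable
variation growing at rate at most $C/N$. The number of transitions in an interval
of length $\ell$ is dominated by a Poisson variable with mean $CN\ell$. With
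$Q(y)=P(y)-P$, $d=\Lambda-\lambda$ and $\tilde A(dt)=A(dt)-\lambda\,dt$, we have
\begin{equation}\label{entry}
 \tilde A(dt)=(P\tp d+\Theta)\,dt+dM,\qquad \Theta=Q(y)\tp\Lambda .
\end{equation}

Let $i_a$, $o_a$ and $R_a$ be the initial state, age and residual sojourn time of
investor $a$. Let $t_1<t_2<\cdots$ be the transition times of the whole market,
$j_n$ the state entered at $t_n$, and $\tau_n$ the length of that sojourn. For
$\psi\in\{1,h_i\}$ put $U_a(t)=\psi(o_a+t)\ind\{i_a=i,\,R_a>t\}$ and
\begin{equation}\label{zeta}
 \zeta_i^\psi(t)=\frac1N\sum_a\big(U_a(t)-\E U_a(t)\big)
 +\frac1N\sum_{t_n\le t,\;j_n=i}\psi(t-t_n)
 \big(\ind\{\tau_n>t-t_n\}-\bar F_i(t-t_n)\big).
\end{equation}
This is a sum of martingale differences in a second, discrete filtration. It
reveals the initial data one investor at a time, and then
$j_1,\tau_1,j_2,\tau_2,\dots$ in this order. Indeed, $t_n$ and $j_n$ are known
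before $\tau_n$ is revealed, and $\tau_n$ then has density $f_{j_n}$.

Write $\zeta_i=\zeta_i^1$ and $\omega_i=\zeta_i^{h_i}$, and regard $\bar F$ and
$f$ as diagonal matrices. Since
$N^{-1}\sum_a\E U_a(t)=\lambda_i\int_t^\infty\psi\bar F_i$, counting the sojourns
in progress gives
\begin{equation}\label{count}
 \rho-\nu=\bar F*\tilde A+\zeta,\qquad d=f*\tilde A+\omega .
\end{equation}
Let $\Pi_{ij}=\lambda_i\ind\{i\sim j\}$. The number of investors of each type is
fixed, so $\Pi(\rho-\nu)=0$. Combining this with \eqref{entry} and \eqref{count}
yields
\begin{equation}\label{Beq}
 B*\tilde A=\Theta\,dt+\mathfrak n,\qquad
 B=I-P\tp f+\Pi\bar F,\qquad
 \mathfrak n=(P\tp\omega-\Pi\zeta)\,dt+dM .
\end{equation}

\begin{lemma}\label{lem:B}
The measure $B$ has a convolution inverse $B^{-1}\in I+L^1$, and
$\hat B(0)^{-1}\Pi=\Pi$. Define integrable kernels
\[
 K^\rho=\bar F*B^{-1},\qquad K^d=f*B^{-1},\qquad K^u=w*g\tp K^\rho,
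\]
and let $\Phi(y)=Q(y)\tp\lambda(y)$. Then, for small $y$,
\begin{equation}\label{static}
 \hat K^d(0)\Phi(y)=\lambda(y)-\lambda,\qquad
 \hat K^\rho(0)\Phi(y)=\nu(y)-\nu,\qquad \hat K^u(0)\Phi(y)=G(y),
\end{equation}
and $\chi=K^u\Phi'(0)$ has the Laplace transform \eqref{transfer}.
\end{lemma}

\begin{proof}
Let $\Re s\ge0$ and $\hat B(s)x=0$. We sum the components that belong to one type,
and use $1-\hat f_j(s)=s\,m_j(s)$. This gives
\[
 \Big(s+\sum_{j\sim i}\lambda_j\Big)\sum_{j\sim i}m_j(s)x_j=0 .
\]
Hence $\Pi m(s)x=0$ and $x=P\tp\hat f(s)x$. If $s\neq0$, then
$|\hat f_j(s)|<1$ for all $j$, so $x=0$. If $s=0$, then $x$ is a multiple of
$\lambda$ on each type, and $\Pi mx=0$ forces $x=0$. Theorem \ref{thm:PW} now
provides $B^{-1}$.

From $P\tp\Pi=\Pi$ and $\Pi m\Pi=\Pi$ we get $\hat B(0)\Pi=\Pi$. Moreover,
\[
 \hat B(0)(\lambda(y)-\lambda)=(I-P\tp)\lambda(y)=\Phi(y),
\]
which proves \eqref{static}. Finally, $\Phi'(0)=P'(0)\tp\lambda$ sums to zero on
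each type. If $s\ne0$ and $(I-P\tp\hat f(s))x=\Phi'(0)$, then summing over types
gives $\Pi m(s)x=0$. Thus $\hat B(s)x=\Phi'(0)$, and \eqref{transfer} follows.
\end{proof}

By \eqref{count} and \eqref{Beq},
\begin{equation}\label{volterra}
 \rho-\nu=K^\rho*\Theta+\xi^\rho,\qquad d=K^d*\Theta+\xi^d,\qquad
 u=K^u*\Theta+\xi^u,
\end{equation}
where $\xi^\rho=\zeta+K^\rho*\mathfrak n$, $\xi^d=\omega+K^d*\mathfrak n$ and
$\xi^u=w*g\tp\xi^\rho$. We write $\xi=(\xi^\rho,\xi^d,\xi^u)$. We call $\omega_i$,
$\bar F_i*dM_j$ and $f_i*dM_j$ the \emph{short memory terms}. Each component of
$\xi$ is a finite sum of convolutions of fixed finite measures with the $\zeta_i$
and with short memory terms. By Lemma \ref{lem:B} and $g\tp m\Pi=0$,
\begin{equation}\label{mass}
 \text{the measure acting on $\zeta$ has total mass $I-m\Pi$ in $\xi^\rho$,
 and $g\tp$ in $\xi^u$.}
\end{equation}

\subsection{Bounds for the noise}

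We denote the norm of $L^p(\Prob)$ by $|\cdot|_p$.

\begin{lemma}\label{lem:moments}
Let $p\ge2$, let $0\le s<t\le T^*$, and let $x$ be a short memory term. Then
\[
 |\zeta_i(t)|_p+|x_t|_p\le\frac{C}{\sqrt N},\qquad
 \Big|\int_s^t\zeta_i\Big|_p\le \frac{C(t-s)^{1-\theta}}{\sqrt N},\qquad
 \Big|\int_s^tx\Big|_p\le \frac{C(t-s)^{1/2}}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
We apply Burkholder's inequality (Theorem \ref{thm:mart}). The $A_i$-mass of a
unit interval is bounded in every $L^p$. By Minkowski's inequality, for $r\le r'$,
\begin{equation}\label{minkowski}
 \Big|\int_{(0,r]}\bar F_i(r'-z)\,A_i(dz)\Big|_p
 \le C\sum_{n\ge0}\bar F_i(r'-r+n)\le C(1+r'-r)^{-\gamma}.
\end{equation}
The summands in \eqref{zeta} are bounded by $C/N$. Their conditional variances add
up to at most $CN^{-1}(1+\bar F_i*A_i(t))$. So \eqref{minkowski} gives the first
bound for $\zeta_i$ and $\omega_i$. The same bound holds for $K*dM_j$ with
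$K\in\{\bar F_i,f_i\}$, since these kernels are bounded and integrable.

For $\ell=t-s\le1$ the other two bounds follow from the first, so let $\ell>1$.
After integration over $[s,t]$, the summands of $\zeta_i$ are bounded by
$\ell/N\le C\delta N^{-1/2}\ell^{1-\theta}$. Their conditional variances add up to
at most
\[
 \frac2N\iint_{s\le r\le r'\le t}\Big(\lambda_i\int_{r'}^\infty\bar F_i
 +\int_{(0,r]}\bar F_i(r'-z)\,A_i(dz)\Big)\,dr\,dr' .
\]
By \eqref{minkowski}, this has $L^{p}$ norm at most $C\ell^{2-\gamma}/N$, which
proves the second bound.

Next, $\int_s^tK*dM_j$ is the integral against $dM_j$ of a deterministic function
that is bounded by $C$ and has $L^1$ norm at most $C\ell$. This gives the third
bound for these terms. To treat $\omega_i$, we insert \eqref{count} into
$\rho_t-\rho_0=A(t)-D(t)$ and use
$\bar F*\tilde A(t)=\tilde A((0,t])-\int_0^tf*\tilde A$. The result is
\[
 \int_s^t\omega_i=\zeta_i(s)-\zeta_i(t)-\big(M^D_i(t)-M^D_i(s)\big),
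\]
and the third bound follows.
\end{proof}

Given a horizon $\bar t\le T^*$ and $0<\vartheta<1$, we define
\[
 \|x\|=\sup_{t\le\bar t}|x_t|,\qquad
 \|x\|_{-\vartheta}=\|x\|+\sup_{s<t\le\bar t}\frac{|\int_s^tx|}{(t-s)^{1-\vartheta}},\qquad
 \|x\|_{\vartheta}=\sup_{s<t\le\bar t}\frac{|x_t-x_s|}{(1+t-s)^{\vartheta}} .
\]
Negative values of $s$ are included. Convolution with a finite measure on
$[0,\infty)$ multiplies each of these norms by at most its total variation.

\begin{lemma}\label{lem:good}
For every $\eta>0$ there are events $\Omega_N$, with $\Prob(\Omega_N)\to1$, on
which the following holds. For $\bar t=T^*$ and every short memory term $x$,
\[
 \|\zeta\|_{-\theta}+\|x\|_{-1/2}+\|\xi\|_{-\theta}\le CN^{\eta-1/2}.
\]
Moreover, $\bar y$ oscillates by at most $CN^{\eta-1/2}$ on every subinterval of
$(-\infty,T^*]$ of length $N^{-1/2}$.
\end{lemma}

\begin{proof}
Divide $[0,T^*]$ into cells of length $\Delta=N^{-1/2}$. Since $T\le N^{1/\gamma}$,
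their number is polynomial in $N$. With probability tending to one, no cell
contains more than $C\sqrt N$ transitions. On that event $\rho$ and $\Lambda$
oscillate by at most $C\Delta$ on each cell, and $\tilde A$ and $dM$ have total
variation at most $C\Delta$ on each cell. The kernels $K\in\{\bar F_i,f_i\}$
satisfy $|K|+|K'|\le C\bar F_i$. Therefore their convolutions with $\tilde A$ and
$dM$ also oscillate by at most $C\Delta$ on each cell. By \eqref{count}, so do
$\zeta$ and $\omega$.

Now apply Lemma \ref{lem:moments} with $p$ large, Markov's inequality and a union
bound. This gives the asserted bounds on $\zeta$ and $x$ at grid points, and for
integrals between grid points. The oscillation bound extends the first to all
times. It then covers all integrals over intervals of length at most $1$. For
longer intervals, moving the endpoints to the grid costs at most $2\Delta$ times
the supremum norm. The bound on $\xi$ follows because $\theta<1/2$.

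The last assertion follows from the oscillation bound for $\rho$, together with
$\rho_0-\nu=\zeta(0)$ and $T^{-\gamma}\delta\le N^{-1/2}$.
\end{proof}

\subsection{A central limit theorem for the noise}

\begin{lemma}\label{lem:CLT}
We have $A(Tt)/T\to\lambda t$ in probability. The processes
$Z^N(t)=N^{1/2}T^{-H}\int_0^{Tt}\zeta$ converge in law in $C([0,\infty),\R^E)$ to
a centered Gaussian process $Z$ with independent components and
\begin{equation}\label{covZ}
 \E\,Z_i(t)Z_i(t')=\frac{\kappa_i\lambda_i}{\Gamma(1-\gamma)}
 \int_0^t\!\!\int_0^{t'}|r-r'|^{-\gamma}\,dr\,dr' .
\end{equation}
Thus $Z_i$ is a multiple of $B^H$ with
$\E Z_i(1)^2=2\kappa_i\lambda_i/\Gamma(1+2H)$.
\end{lemma}

\begin{proof}
In the truncated market $|\Theta|\le C\sqrt\delta$. By \eqref{volterra} and Lemma
\ref{lem:moments}, $\E|d_t|\le C(\sqrt\delta+N^{-1/2})$. The first claim now
follows from \eqref{entry}.

Tightness of $Z^N$ follows from Lemma \ref{lem:moments} and Kolmogorov's
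criterion. For the finite dimensional distributions we use Theorem
\ref{thm:mart}. By \eqref{zeta}, $Z^N(t)$ is a sum of martingale differences
bounded by $CN^{-1/2}T^{1-H}=C\delta$, so it remains to compute covariances.

For the initial investors, $\E[\ind\{i_a=i\}(R_a\wedge Tt)]=O(T^{1-\gamma})$.
Products of such means are $o(T^{2H})$. These investors therefore contribute
nothing in the limit to the covariance of different components. To the covariance
of $Z_i^N(t)$ and $Z_i^N(t')$ they contribute
\begin{equation}\label{cov1}
 \lambda_iT^{-2H}\int_0^{Tt}\!\!\int_0^{Tt'}\!\!\int_{r\vee r'}^\infty\bar F_i(z)\,dz\,dr\,dr'+o(1)
 \longrightarrow\frac{\lambda_ic_i}{\gamma}\int_0^t\!\!\int_0^{t'}(r\vee r')^{-\gamma}dr\,dr'.
\end{equation}
The $n$-th transition affects only the component $j_n$. If $\tau$ has density
$f_i$, dominated convergence gives
\[
 T^{\gamma-1}\operatorname{Cov}(\tau\wedge Tz,\tau\wedge Tz')\longrightarrow
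 c_i\int_0^z\!\!\int_0^{z'}(r\vee r')^{-\alpha}dr\,dr',
\]
uniformly in $z,z'\le t^*$. The sum of the conditional covariances is the integral
of the left-hand side, at $(z,z')=(t-s,t'-s)$, against $T^{-1}A_i(T\,ds)$. By the
first claim it converges in probability to
\[
 \lambda_ic_i\int_0^t\!\!\int_0^{t'}\!\!\int_0^{r\wedge r'}(r\vee r'-s)^{-\alpha}ds\,dr\,dr'
 =\frac{\lambda_ic_i}{\gamma}\int_0^t\!\!\int_0^{t'}
 \big(|r-r'|^{-\gamma}-(r\vee r')^{-\gamma}\big)dr\,dr'.
\]
Adding \eqref{cov1} gives \eqref{covZ}.
\end{proof}

\begin{remark}\label{rem:approx}
Let $\mu$ be a finite measure on $[0,\infty)$. Let $x^N$ be uniformly bounded
functions on $(-\infty,s_N]$ whose oscillation over intervals of length $o(1)$
tends to zero uniformly. Splitting the integral at $s=\sqrt T$ shows that
\[
 \sup_{t\le s_N}\Big|\int x^N_{t-s/T}\,\mu(ds)-\hat\mu(0)x^N_t\Big|\to0 .
\]
The same holds in probability for processes that converge in law to a continuous
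process starting at $0$.
\end{remark}

\subsection{Proof of the stable limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Write $\Theta=\Phi'(0)y+\Theta_2$, so that $|\Theta_2|\le C|y|(|y|+|d|)$. By
stability and Theorem \ref{thm:PW}, the inverse $V=(I-\chi)^{-1}$ is a finite
measure, of total mass $1/(1-G'(0))$. Let
$\bar t=T^*\wedge\inf\{t:|u_t|>\sqrt\delta\}$. As $y=u$ before $\bar t$, equation
\eqref{volterra} gives, on the closed interval $[0,\bar t\,]$,
\begin{equation}\label{linear}
 u=V*(\xi^u+K^u*\Theta_2),\qquad d=K^d*(\Phi'(0)u+\Theta_2)+\xi^d .
\end{equation}
Here $|\Theta_2|\le C\sqrt\delta(|u|+|d|)$. Hence the norm of $(u,d)$ is at most
$C$ times that of $\xi$, both in the supremum norm and in $L^2[0,\bar t\,]$. Take
$\eta<1/4$. On $\Omega_N$ we obtain $\|u\|\le CN^{\eta-1/2}<\sqrt\delta$. By right
continuity $\bar t=T^*$, and the truncation is never active. By Lemma
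\ref{lem:moments}, on $\Omega_N$,
\[
 \int_0^{T^*}|\Theta_2|\le C\int_0^{T^*}|\xi|^2=O_\Prob(T/N)
 =O_\Prob(\delta N^{-1/2}T^H).
\]
For a short memory term $x$, Lemma \ref{lem:moments} and Kolmogorov's criterion
give $\sup_{t\le T^*}|\int_0^tx|=O_\Prob(N^{-1/2}T^{1/2})$. Both quantities are
negligible on the scale $N^{-1/2}T^H$.

We integrate \eqref{linear} and the first equation in \eqref{volterra} over
$[0,Tt]$. Lemma \ref{lem:CLT}, Remark \ref{rem:approx}, \eqref{static} and
\eqref{mass} then show that
\[
 N^{1/2}T^{-H}\int_0^{T\cdot}(\rho-\nu)\Rightarrow
 (I-m\Pi)Z+\nu'(0)\frac{g\tp Z}{1-G'(0)} .
\]
Since $v\tp(I-m\Pi)=\tilde v\tp$, the theorem follows from \eqref{price}.
\end{proof}

\section{The critical limit}\label{sec:critical}

We now assume the conditions of Theorem \ref{thm:critical}. They imply
$N\delta^{k+1}=T^\gamma\delta^{k-1}\le C$, so that
\begin{equation}\label{deltasmall}
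 \delta\le CN^{-1/(k+1)}.
\end{equation}
Let $\cI$ denote convolution with $k_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$. Let
$\phi$ be the Mittag-Leffler probability density of Theorem \ref{thm:ML}, and put
$\cD=I-\phi$. Its Laplace transform is $s^\gamma/(1+s^\gamma)$, so
\begin{equation}\label{inverse}
 (I+\cI)\cD=I .
\end{equation}

\subsection{A factorization of the kernels}

Let $\cA$ be the class of finite signed measures on $[0,\infty)$, scalar or matrix
valued, that can be written as
\[
 \mu=\hat\mu(0)I+\cD*\mu_\circ
\]
with a finite measure $\mu_\circ$. For $\mu\in\cA$ we put
$\partial\mu=\hat\mu_\circ(0)=\lim_{s\downarrow0}s^{-\gamma}(\hat\mu(s)-\hat\mu(0))$.
The class $\cA$ is closed under sums and convolutions, and $\partial$ obeys the
product rule. If $\mu\in\cA$ has a finite measure as its inverse, then
$\mu^{-1}\in\cA$, because
$\mu^{-1}=\hat\mu(0)^{-1}(I-\cD*\mu_\circ*\mu^{-1})$.

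\begin{lemma}\label{lem:factor}
The kernels $K^d$, $K^u$ and $\chi$ belong to $\cA$. We have $\kappa>0$, and there
is a finite measure $V$ with $\hat V(0)=1/\kappa$ and $V*(I-\chi)=\cD$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ is a finite measure with
$\int t^\gamma|\mu|(dt)<\infty$. The function $k_\gamma(\cdot-\ell)-k_\gamma$ has
$L^1$ norm $2\ell^\gamma/\Gamma(\alpha)$ and integral zero. Hence
\[
 (I+\cI)\big(\mu-\hat\mu(0)I\big)=\mu-\hat\mu(0)I
 +\int\big(k_\gamma(\cdot-\ell)-k_\gamma\big)\mu(d\ell)
\]
is a finite measure of total mass zero. By \eqref{inverse}, $\mu\in\cA$ and
$\partial\mu=0$.

This applies to $w$ and to $f_i$. By Assumption \ref{ass:tails} and Theorem
\ref{thm:ML}, it also applies to $\bar F_i-\kappa_i\phi$. Since $\phi=I-\cD$, we
get $\bar F_i\in\cA$ and $\partial\bar F_i=-\kappa_i$. It follows that $B$,
$B^{-1}$, $K^d$, $K^u$ and $\chi$ belong to $\cA$. Moreover,
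\[
 \partial(B^{-1})=\hat B(0)^{-1}\Pi\operatorname{diag}(\kappa_i)\hat B(0)^{-1}
 =\Pi\operatorname{diag}(\kappa_i)\hat B(0)^{-1}.
\]
We have $g\tp m\Pi=0$ and $\hat B(0)^{-1}\Phi'(0)=\lambda'(0)$. The product rule
therefore gives
$\partial\chi=-g\tp\operatorname{diag}(\kappa_i)\lambda'(0)=-\kappa$.

As $\hat\chi(0)=1$, we can write $I-\chi=\cD*U$, where $U$ is a finite measure
with $\hat U(0)=\kappa$. The identity $U=I-\chi+\phi*U$ shows that $U\in I+L^1$.
By criticality, $\hat U$ has no zero in the closed right half-plane. Theorem
\ref{thm:PW} provides $V=U^{-1}$. Finally, $\hat U$ is real and continuous on
$[0,\infty)$ and tends to $1$ at infinity, so $\kappa>0$.
\end{proof}

\subsection{Estimates across time scales}

The next lemma is deterministic.

\begin{lemma}\label{lem:scales}
Let $x$ and $y$ be bounded measurable functions that vanish on $(-\infty,0)$, and
let $\bar t\le T^*$. The following estimates hold.
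\begin{enumerate}
\item[(i)] $\|y\|\le CT^\theta\|y\|_\theta$ and $\|x\|_{-\theta}\le CT^\theta\|x\|$.
\item[(ii)] If $0<\vartheta<\gamma$, then
$\|(I+\cI)x\|_{\gamma-\vartheta}\le C\|x\|_{-\vartheta}$. More precisely, if
$|\int_s^tx|\le(t-s)^{1-\vartheta}$ for all $s<t\le\bar t$, then
$|\cI x_t-\cI x_s|\le C(t-s)^{\gamma-\vartheta}$. For random $x$, the last
statement also holds with $|\cdot|_p$ in place of $|\cdot|$.
\item[(iii)] $\|\cD y\|_{-\theta}\le C\|y\|_\theta$.
\item[(iv)] $\|yx\|_{-\theta}\le CT^\theta(\log T)\|y\|_\theta\|x\|_{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. Below, $\ell=t-s$.

(ii) Put $J_t(r)=\int_{t-r}^tx$. Integration by parts gives
$\cI x_t=-\int_0^\infty k_\gamma'(r)J_t(r)\,dr$. We have
$J_t(r)-J_s(r)=\int_s^tx-\int_{s-r}^{t-r}x$, and hence
$|J_t(r)-J_s(r)|\le2(r\wedge\ell)^{1-\vartheta}$. The claim follows from
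\[
 \int_0^\infty r^{\gamma-2}(r\wedge\ell)^{1-\vartheta}dr=C\ell^{\gamma-\vartheta}.
\]
For random $x$ we use Minkowski's inequality in the same computation.

(iii) Let $\|y\|_\theta=1$. We have $\cD y_t=\int\phi(r)(y_t-y_{t-r})\,dr$ and
$\phi(r)\le Cr^{-1-\gamma}$. Since $\theta<\gamma$, it follows that
$\|\cD y\|\le C$. This also handles integrals with $\ell\le1$. For $\ell>1$ note
that
\[
 \int_s^t(y_z-y_{z-r})\,dz=\int_{s-r}^s(y_{z+\ell}-y_z)\,dz .
\]
This quantity is therefore bounded by both $\ell(1+r)^\theta$ and
$r(1+\ell)^\theta$. As $\gamma=2\theta$,
\[
 \Big|\int_s^t\cD y\Big|\le C\ell^\theta\int_0^\ell r^{-\gamma}dr
 +C\ell\int_\ell^\infty r^{\theta-1-\gamma}dr\le C\ell^{1-\theta}.
\]

(iv) Let $\|y\|_\theta=\|x\|_{-\theta}=1$. In view of (i), it suffices to bound
$\int_s^tyx$ for $s\ge0$ and $\ell>1$. Divide $[s,t]$ into $2^n$ equal cells. Let
$\Sigma_n$ be the sum over the cells of the value of $y$ at the left endpoint
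times the integral of $x$ over the cell. Choose $n_0$ with
$\frac12<2^{-n_0}\ell\le1$. Then $|\Sigma_0|\le\|y\|\ell^{1-\theta}$ and
$|\int_s^tyx-\Sigma_{n_0}|\le C\ell$. For $n<n_0$,
\[
 |\Sigma_{n+1}-\Sigma_n|\le
 2^n(1+2^{-n-1}\ell)^\theta(2^{-n-1}\ell)^{1-\theta}\le C\ell .
\]
We sum these bounds, and use $n_0\le C\log T$ and
$\ell\le CT^\theta\ell^{1-\theta}$.
\end{proof}

\begin{lemma}\label{lem:rough}
The processes $Y^N(t)=\delta^{-1}(\cI\zeta)(Tt)$ converge in law in
$C([0,\infty),\R^E)$. The limit $Y$ has independent components, and $Y_i$ is
distributed as $(2\kappa_i\lambda_i/\Gamma(\alpha))^{1/2}B^{1-H}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:moments} and Lemma \ref{lem:scales} (ii) give
$|Y^N(t)-Y^N(s)|_p\le C|t-s|^\theta$ for every $p$. So the sequence is tight. By
scaling, $\int_0^tY^N=\cI Z^N(t)$. By Lemma \ref{lem:CLT}, the primitive of any
limit point has the law of $\cI Z$, and this determines the limit.

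By \eqref{covZ}, the covariance of the Gaussian process $\cI Z_i$ has the double
Laplace transform
\[
 \frac{\kappa_i\lambda_i}{(ss')^{1+\gamma}}\,
 \frac{s^{\gamma-1}+s'^{\,\gamma-1}}{s+s'} .
\]
The same expression is obtained for the primitive of a centered Gaussian process
with covariance
$\kappa_i\lambda_i(t^\gamma+t'^{\,\gamma}-|t-t'|^\gamma)/\Gamma(\alpha)$. This
identifies $Y_i$; compare \cite[Lemma 1]{LLL}.
\end{proof}

\subsection{Proof of the critical limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $\vartheta=\min\{1/2,\,3\gamma/4\}$, so that $\theta<\vartheta<\gamma$. Fix
$\eta>0$ with $4\eta<1/(k+1)$ and $\eta<\varepsilon_0(\vartheta-\theta)$. We work
on the event $\Omega_N$ of Lemma \ref{lem:good}. Fix $R>2$; constants may now
depend on $R$.

\medskip\noindent
\emph{Step 1: separating the slow variable.} Let $e=\Lambda-\lambda(y)$ for
$t\ge0$. This is the deviation of the transition rates from their equilibrium
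values at the current signal. We have $\Theta=\Phi(y)+Q(y)\tp e$. By
\eqref{volterra}, \eqref{static} and Lemma \ref{lem:factor},
\begin{align}
 e&=\xi^d+K^d_\circ*\cD\Phi(y)+K^d*(Q(y)\tp e),\label{fast}\\
 u&=\xi^u+G(y)+K^u_\circ*\cD\Phi(y)+K^u*(Q(y)\tp e).\notag
\end{align}
Write $\Phi(y)=\Phi'(0)y+\Phi_2(y)$. Since $G'(0)=1$, we have
$K^u_\circ*\cD\Phi'(0)y=\chi*y-y$. The second equation becomes
\[
 y-\chi*y=\xi^u+G(y)-u+K^u_\circ*\cD\Phi_2(y)+K^u*(Q(y)\tp e).
\]
We apply $V*(I+\cI)$ to both sides. Lemma \ref{lem:factor} and \eqref{inverse}
give
\begin{equation}\label{slow}
 y=V*(I+\cI)\big(\xi^u+G(y)-u\big)+\mathcal E,
\end{equation}
where
\[
 \mathcal E=V*K^u_\circ*\Phi_2(y)+V*K^u*(I+\cI)(Q(y)\tp e).
\]

\medskip\noindent
\emph{Step 2: an a priori bound.} Let $\bar t\le T^*$ be such that
$\|\bar y\|\le R\delta$. Then $y=\bar y$ up to time $\bar t$. By \eqref{perceived}
and the expansion of $G$,
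\begin{equation}\label{drift}
 G(y)-u=(G(y)-y)+(y-u)=\delta T^{-\gamma}\big(b(y/\delta)+o(1)\big)
\end{equation}
uniformly on $[0,\bar t\,]$. Lemma \ref{lem:scales} (i) gives
$\|G(y)-u\|_{-\theta}\le CN^{-1/2}$.

Suppose for the moment that
\begin{equation}\label{boot}
 \|y\|_\theta\le N^{2\eta-1/2}.
\end{equation}
Put $\epsilon_N=\delta N^{2\eta}\log T$. By \eqref{deltasmall},
$\epsilon_NN^{2\eta}\to0$. The functions $Q$ and $\Phi$ are Lipschitz near $0$ and
vanish at $0$. Lemma \ref{lem:scales} (iv) therefore yields
\[
 \|Q(y)\tp e\|_{-\theta}\le C\epsilon_N\|e\|_{-\theta}.
\]
From \eqref{fast}, Lemma \ref{lem:good} and Lemma \ref{lem:scales} (iii) we obtain
\[
 \|e\|_{-\theta}\le CN^{2\eta-1/2}+C\epsilon_N\|e\|_{-\theta}.
\]
The left-hand side is finite because $e$ is bounded. Hence
$\|e\|_{-\theta}\le CN^{2\eta-1/2}$. We also have
$\|\Phi_2(y)\|_\theta\le C\|y\|\,\|y\|_\theta$. By Lemma \ref{lem:scales} (ii) with
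exponent $\theta=\gamma-\theta$, and then (i),
\begin{equation}\label{error}
 \|Q(y)\tp e\|_{-\theta}+\|\mathcal E\|_\theta
 \le C\epsilon_NN^{2\eta-1/2}=o(N^{-1/2}),\qquad \|\mathcal E\|=o(\delta).
\end{equation}
Now \eqref{slow}, Lemma \ref{lem:good} and Lemma \ref{lem:scales} (ii) improve
\eqref{boot} to
\begin{equation}\label{better}
 \|y\|_\theta\le CN^{\eta-1/2}.
\end{equation}

For negative horizons $\|y\|_\theta=0$. If the horizon increases by at most
$N^{-1/2}$, then $\|y\|_\theta$ increases by at most the oscillation of $y$ on the
added interval. By Lemma \ref{lem:good} this is at most $CN^{\eta-1/2}$. For large
$N$, therefore, \eqref{better} at one horizon implies \eqref{boot} at the next. By
induction, \eqref{error} holds for every $\bar t\le T^*$ with
$\|\bar y\|\le R\delta$.

\medskip\noindent
\emph{Step 3: the rescaled equation.} Let $X^N_t=\bar y_{Tt}/\delta$ and
$s_N=t^*\wedge\inf\{t:|X^N_t|>R-1\}$. The jumps of $\bar y$ are at most
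$CN^{\eta-1/2}=o(\delta)$. So $|X^N|\le R$ on $[0,s_N]$, and Step 2 applies with
$\bar t=Ts_N$.

We have $\|\zeta\|\le CN^{\eta-1/2}=o(\delta)$. For a short memory term $x$, Lemma
\ref{lem:good} and Lemma \ref{lem:scales} (ii) give
\[
 \|(I+\cI)x\|\le CT^{\gamma-\vartheta}\|x\|_{-\vartheta}
 \le C\delta N^\eta T^{\theta-\vartheta}=o(\delta).
\]
By \eqref{mass}, Lemma \ref{lem:rough} and Remark \ref{rem:approx}, the noise term
in \eqref{slow}, evaluated at $Tt$ and divided by $\delta$, equals
$\kappa^{-1}g\tp Y^N(t)+o_\Prob(1)$.

By \eqref{drift}, $\delta^{-1}(I+\cI)(G(y)-u)(Tt)=\cI b(X^N)_t+o(1)$. The
functions $\cI b(X^N)$ are uniformly bounded and uniformly H\"older continuous on
$(-\infty,s_N]$, so Remark \ref{rem:approx} applies to them too. We conclude that
\begin{equation}\label{approxeq}
 \sup_{t\le s_N}\big|X^N_t-\kappa^{-1}\cI b(X^N)_t-\kappa^{-1}g\tp Y^N(t)\big|
 \longrightarrow0\quad\text{in probability.}
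\end{equation}

\medskip\noindent
\emph{Step 4: convergence.} By Skorohod's representation theorem we may realize
the markets on one space so that $Y^N\to Y$ locally uniformly, almost surely. By
Lemma \ref{lem:rough} and \eqref{constants}, $\kappa^{-1}g\tp Y$ has the law of
the last term in \eqref{FLE}. Let $X$ solve
$X=\kappa^{-1}\cI b(X)+\kappa^{-1}g\tp Y$. Since $b$ is locally Lipschitz, Picard
iteration gives a unique solution up to an explosion time.

On the event $\{\sup_{t\le t^*}|X_t|<R-2\}$, \eqref{approxeq} implies
\[
 |X^N-X|\le o_\Prob(1)+C\cI|X^N-X|\qquad\text{on }[0,s_N].
\]
Iterating this inequality gives
$\sup_{t\le s_N}|X^N_t-X_t|\le o_\Prob(1)E_\gamma(C(t^*)^\gamma)$. With
probability tending to one on this event, we thus have $s_N=t^*$, and the
truncation is never active. By \eqref{perceived}, $u_{Tt}/\delta-X_t^N\to0$
uniformly. By \eqref{volterra} and \eqref{error},
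\[
 \rho-\nu=K^\rho*\Phi'(0)y+o(\delta).
\]
Remark \ref{rem:approx} and \eqref{static} now give the convergence of $\rho$.
Letting $R\to\infty$ proves the first assertion.

\medskip\noindent
\emph{Step 5: absence of explosion.} If $LG_k=0$, then $b$ is globally Lipschitz.
Suppose that $k$ is odd and $LG_k<0$. Put $U=X-\kappa^{-1}g\tp Y=\kappa^{-1}\cI b(X)$.
The probability densities $\phi_n(t)=n^{1/\gamma}\phi(n^{1/\gamma}t)$ have Laplace
transforms $n/(n+s^\gamma)$. Hence
\[
 n\,(U-\phi_n*U)=\kappa^{-1}\phi_n*b(X).
\]
At a time $t$ with $U_t=\max_{[0,t]}U>0$, the left-hand side is nonnegative.
Letting $n\to\infty$ gives $b(X_t)\ge0$, so $X_t$ is at most the largest zero of
$b$. Thus $U$ is bounded above on bounded time intervals. The same argument bounds
it below.
\end{proof}

\subsection{Proof of the volatility limit}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
In this proof, let $[s_n,s_n+\tau_n)$ enumerate the sojourns in the states $\pm1$,
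with $s_n=0$ for those in progress at time $0$. Let $\epsilon_n$ be their signs,
and let $\mathcal H$ be generated by all $s_n$ and $\tau_n$. The signal is
$\mathcal H$-measurable. By the symmetry of the model, the $\epsilon_n$ are
independent fair signs given $\mathcal H$. Put
\[
 \psi_n=(NT)^{-1/2}\int_{s_n}^{s_n+\tau_n}\Psi(u_s/\delta)\,ds,\qquad
 \tilde S_t=\sum_{s_n\le Tt}\epsilon_n\psi_n .
\]
With probability tending to one, at most $CNT$ of these sojourns begin before
$T^*$, and all of them are shorter than $\log^2N$. By Theorem \ref{thm:critical},
$\Psi(u/\delta)$ is bounded in probability on $[0,T^*+T]$. Hence
$\max_{s_n\le T^*}\psi_n=O_\Prob((NT)^{-1/2}\log^2N)$.

The difference $\tilde S_t-S_t^N$ is a signed sum over the at most $N$ sojourns in
progress at time $Tt$, with $\mathcal H$-measurable coefficients bounded by
$\max\psi_n$. It is monotone between consecutive endpoints of sojourns. We apply
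Hoeffding's inequality conditionally on $\mathcal H$, with a union bound over the
one-sided limits at these endpoints. This gives
\[
 \sup_{t\le t^*}|\tilde S_t-S^N_t|=O_\Prob(T^{-1/2}\log^3N)\longrightarrow0.
\]

By Lemma \ref{lem:CLT}, the number of $s_n\le Tt$, divided by $NT$, tends to
$\bar\nu t/m_1$. The variables $\tau_n^2-2m_1^2$ are martingale differences with
bounded variance. Therefore
$(NT)^{-1}\sum_{s_n\le Tt}\tau_n^2\to2\bar\nu m_1t$ in probability. As $X$ is
continuous, it follows that
\[
 \Big(u_{T\cdot}/\delta,\ \sum_{s_n\le T\cdot}\psi_n^2\Big)\Rightarrow
 \Big(X,\ 2\bar\nu m_1\int_0^\cdot\Psi(X_s)^2ds\Big).
\]
Given $\mathcal H$, the process $\tilde S$ is a sum of independent, centered and
uniformly small terms, whose variance process is the second component on the left.
The functional central limit theorem for independent summands, applied
conditionally, completes the proof.
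\end{proof}

\section{Conclusion \& Discussion}

Stable feedback among inert investors changes the amplitude of the fractional
Brownian limit, and leaves its Hurst index unchanged. At a bifurcation, the heavy
tails also determine how the market relaxes, and the limit is the rough nonlinear
equation \eqref{FLE}. A single tail index then governs the roughness and, in the
linear part of the critical window, the long memory.

Our results have limitations. The signal is scalar, and investors react to it only
at the end of a sojourn. In Corollary \ref{cor:vol}, volatility fluctuations of
order one require a trade size that responds to volume on the scale $\delta$. With
a constant trade size the volume is still rough, but the limiting volatility is
constant. The limit also has no leverage effect. We have not treated oscillatory
instabilities, where $\hat\chi=1$ at a nonzero imaginary point, or time scales
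with $T^{\alpha-1}$ of order $N$, where single long sojourns remain visible.

\appendix
\section{Classical results used in the proofs}

\begin{theorem}[Paley--Wiener; see {\cite[Section 2.4]{GLS}}]\label{thm:PW}
Let $K$ be an integrable matrix function on $[0,\infty)$ such that
$\det(I+\hat K(s))\ne0$ whenever $\Re s\ge0$. Then $I+K$ has a convolution inverse
in $I+L^1[0,\infty)$.
\end{theorem}

\begin{theorem}[See \cite{Burk} and {\cite[Chapters 2 and 3]{HH}}]\label{thm:mart}
(i) Let $M$ be a martingale with $M_0=0$ and jumps bounded by a constant $a$. For
$p\ge2$ we have $|M_t|_p\le C_p(|\langle M\rangle_t|_{p/2}^{1/2}+a)$.

(ii) Consider an array of martingale differences bounded by constants that tend to
zero. If the sums of the conditional variances converge in probability to a
constant $\varsigma^2$, then the row sums converge in law to
$\mathcal N(0,\varsigma^2)$.
\end{theorem}

\begin{theorem}[See \cite{GKMR}]\label{thm:ML}
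For $0<\gamma<1$, the function $\phi(t)=-\frac{d}{dt}E_\gamma(-t^\gamma)$ is a
probability density on $(0,\infty)$ with Laplace transform $1/(1+s^\gamma)$. It
satisfies $\phi(t)\le Ct^{\gamma-1}$, and
\[
 \phi(t)=\frac{\gamma}{\Gamma(1-\gamma)}\,t^{-1-\gamma}+O(t^{-1-2\gamma})
 \qquad(t\to\infty).
\]
\end{theorem}

\end{document}
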